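\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title[Half-space directed polymers at intermediate disorder]
{A short proof of the intermediate disorder limit for half-space directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Wu's theorem that the point-to-point
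partition function of a half-space directed polymer, with disorder in the bulk
and on the boundary, converges at intermediate disorder to the stochastic heat
equation with Robin boundary condition. An image formula replaces the local time
estimates, one convolution inequality controls both the chaos series and the
moments, and a martingale expansion removes the boundary disorder. Convergence of
finite-dimensional distributions is proved under the original hypotheses. The
original claim of uniform convergence needs two corrections. We prove the
corrected claim, and show by example that neither correction can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A directed polymer is a random walk whose law is tilted by a random space-time
environment. The model goes back to Huse and Henley \cite{HH} and to Imbrie and
Spencer \cite{IS}, and \cite{Com} surveys the theory. In dimension $1+1$, Alberts,
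Khanin and Quastel \cite{AKQ} showed that at inverse temperature $\beta n^{-1/4}$
the partition function converges to the solution of the multiplicative stochastic
heat equation (SHE), whose logarithm solves the KPZ equation. Caravenna, Sun and
Zygouras \cite{CSZ} developed the chaos expansion behind this result into a
general method.

In a half-space the polymer also interacts with a wall, and the limiting equation
acquires a Robin boundary condition. Corwin and Shen \cite{CS} and Parekh
\cite{Par1} derived this equation from open ASEP. Wu \cite{Wu} derived it from
directed polymers with random boundary weights, and hers is the theorem that we
reprove. Parekh \cite{Par2} treated an asymptotically Dirichlet wall. Barraquand
and Corwin \cite{BC} extended Wu's result to general initial data, using her heat
kernel estimates. These limits are inputs to later work such as \cite{Tan,DS}.

Most of the work in \cite{Wu} lies in the kernel estimates. They rest on the joint
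law of the walk and its local time, on tail bounds for the local time of bridges,
and, for the boundary disorder, on the local time of planar random walk bridges.
The convergence of discrete chaos is quoted from \cite{AKQ}, and tightness is only
sketched. The proof given here uses no local time estimate and includes tightness.
It quotes only textbook results: the central and local limit theorems,
Kolmogorov's criterion and the isometry for multiple Wiener integrals.

Read literally, the theorem in \cite{Wu} is not correct. Its normalization must be
adjusted at $x=0$, and its hypotheses allow rare weights that destroy uniform
convergence. Remark~\ref{rk:compare} describes the changes.

Several of our tools are borrowed. The image formula is a discrete-time version of
\cite[Lemma~4.5]{CS}, and its case $\gamma=1/2$ appears in \cite{Par2}.
Lemma~\ref{lem:chaos} and its proof follow \cite{AKQ,CSZ}. Deriving tightness from
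a discrete mild equation is standard \cite{BG,AKQ}, as is measuring kernels by
powers of the parabolic distance \cite{Hai}. The martingale inequalities are known
\cite{Pin,Rio,JN}, and the expansion in the boundary weights is modeled on the
renewal expansion for pinning models \cite{CSZ}. What we add is the way these
tools are combined, in particular Steps~2 and~4 of the proof, and the corrected
statement.

\subsection*{Outline}
Section~\ref{sec:model} states the theorem and Section~\ref{sec:ideas} explains
the plan. Section~\ref{sec:chaos} contains the probabilistic tools.
Section~\ref{sec:kernel} states the kernel estimates, which are proved in the
appendix. The theorem is proved in Section~\ref{sec:proof}, and the
counterexamples are in Section~\ref{sec:examples}.

\section{The model and the main result}\label{sec:model}

\subsection{Half-space polymers}
Let $S$ be the reflected simple random walk on $\N_0=\{0,1,\dots\}$. It moves from
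$0$ to $1$, and from $x\ge1$ to $x\pm1$ with equal probabilities. We write
$\mathbf E^x$ for expectation over the walk started at $x$. The bulk environment
$\{\omega(i,x)\}_{i,x\in\N_0}$ is i.i.d. The boundary environment
$\{X_i\}_{i\in\N_0}$ is i.i.d., nonnegative and independent of $\omega$, and its
law depends on $n$. We write $\E$ and $\|\cdot\|_p$ for expectation and $L^p$ norm
over the environments. The point-to-point partition function is
\[
Z^{\omega,X}(m,y;\beta)=\mathbf E^0\Big[e^{\beta\sum_{i<m}\omega(i,S_i)}
\prod_{i<m:\,S_i=0}X_i\;\one\{S_m=y\}\Big].
\]
Fix $\beta>0$ and $\mu\in\R$. Put $\gamma=1-\mu/\sqrt n$,
$\lambda(s)=\log\E e^{s\omega}$ and
\[
\sZ^X(m,y)=e^{-m\lambda(\beta n^{-1/4})}Z^{\omega,X}(m,y;\beta n^{-1/4}).
\]

A \emph{site} is a pair $(m,y)\in\N_0^2$ with $m\equiv y \pmod 2$. Let $[x]_m$ be
the largest integer that is at most $x$ and has the parity of $m$. To a point
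$v=(t,x)$ of $H=[0,\infty)^2$ we attach the site
\[
m=\lfloor nt\rfloor,\qquad y=\big|[x\sqrt n]_m\big|,
\]
and we define the rescaled partition function
\begin{equation}\label{eq:un}
u_n^X(v)=\frac{\sqrt n}{2}\,h(y)\,\sZ^X(m,y),\qquad
h(0)=2\gamma,\quad h(y)=1\ \text{ for }y\ge1.
\end{equation}
When $X_i\equiv\gamma$ we drop the superscript and write $\sZ$ and $u_n$.

\subsection{The stochastic heat equation with Robin boundary condition}
Let $g_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. The Robin heat kernel is
\cite[Lemma~4.4]{CS}
\begin{align}
\rho_\mu(t,x,y)
&=g_t(y-x)-g_t(y+x)+\frac2t\int_0^\infty (y+x+s)\,e^{-\mu s}g_t(y+x+s)\,ds
\label{eq:rho1}\\
&=g_t(y-x)+g_t(y+x)-2\mu\int_0^\infty e^{-\mu s}g_t(y+x+s)\,ds.
\label{eq:rho2}
\end{align}
The two forms agree by integration by parts. For $w=(s,x')$ and $v=(t,x)$ in $H$,
set $\rho(w,v)=\rho_\mu(t-s,x',x)$ if $s<t$, and $\rho(w,v)=0$ otherwise.

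Let $\xi$ be white noise on $H$, and let $\Delta_k\subset H^k$ consist of the
$k$-tuples with strictly increasing times. Put
$\cF=\bigoplus_{k\ge0}L^2(\Delta_k)$, where $L^2(\Delta_0)=\R$. The map
$I(\psi)=\sum_k\int_{\Delta_k}\psi_k\,d\xi^{\otimes k}$ is an isometry from $\cF$
into $L^2(\Pro)$ \cite{Jan}. The mild solution $z=z_{\sqrt2\beta}$ of
\[
\partial_tz=\tfrac12\partial_{xx}z+\sqrt2\beta\,z\,\xi,\qquad
\partial_xz(t,0)=\mu z(t,0),\qquad z(0,\cdot)=\delta_0
\]
is the chaos series
\begin{equation}\label{eq:chaos}
z(v)=I(\psi^v),\qquad
\psi^v_k(w_1,\dots,w_k)=(\sqrt2\beta)^k\prod_{j=0}^k\rho(w_j,w_{j+1}),
\qquad w_0=0,\quad w_{k+1}=v.
\end{equation}

We say that $u_n^X$ \emph{converges to $z$ in the supremum norm on $R$} if $z$ has
a bounded continuous version on $R$ and $\E F(u_n^X)\to\E F(z)$ for every bounded
continuous functional $F$ on $\ell^\infty(R)$. Since $z$ is unbounded near the
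origin, $R$ has to stay away from that point.

\begin{thm}\label{thm:main}
Suppose that, for some $\beta_0,K,\epsilon>0$,
\begin{equation}\label{eq:H}
\E\omega=0,\quad \E\omega^2=1,\quad \lambda(\beta_0)<\infty,\qquad
\E X=\gamma,\quad \E|X-\gamma|^3\le Kn^{-\epsilon}.
\end{equation}
Let $0<\delta<\tau<\infty$.
\begin{enumerate}
\item[(i)] The finite-dimensional distributions of $u_n^X$ on
$(0,\infty)\times[0,\infty)$ converge to those of $z_{\sqrt2\beta}$.
\item[(ii)] If $\E|\omega|^p<\infty$ for some $p>6$, then $u_n^X$ converges to
$z_{\sqrt2\beta}$ in the supremum norm on $[0,\tau]\times[\delta,\infty)$.
\item[(iii)] If in addition $\E|X-\gamma|^p\le Kn^{-2-\epsilon}$, for instance if
$X\equiv\gamma$, then the same holds on $[\delta,\tau]\times[0,\infty)$.
\end{enumerate}
\end{thm}

\begin{rk}\label{rk:compare}
The hypotheses \eqref{eq:H} are those of \cite[Theorem~2.2]{Wu}, and for
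$x\ge2/\sqrt n$ the field $u_n^X$ is exactly the one considered there. Our
statement differs in the following ways, and in each case the literal statement
fails.

First, \cite{Wu} has neither the factor $h$ nor the absolute value in the
definition of $y$. At $x=0$ the resulting field vanishes when $\lfloor nt\rfloor$
is odd. By (i), it tends to $z(t,0)/2$ when $\lfloor nt\rfloor$ is even.

Second, $\lambda(\beta_0)<\infty$ controls only the upper tail of $\omega$. The
moment condition in (ii) is automatic if $\lambda$ is finite near $0$, and all
moments are assumed in \cite{AKQ}. It cannot be replaced by a moment of any order
below $6$; see Proposition~\ref{prop:ex}(b).

Third, the third moment bound on $X$ does not give uniform convergence up to the
wall, even for bounded $\omega$; see Proposition~\ref{prop:ex}(a). We do not claim
that the condition in (iii) is optimal.
\end{rk}

\begin{rk}
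In place of the third moment bound, the proof of (i) uses only
$\Var X=o(1/\log n)$, and the proof of (ii) uses only $\Var X=o(1/\log^2n)$.
\end{rk}

\section{Ideas of the proof}\label{sec:ideas}

Measure space-time by the parabolic size
\[
|v|=\sqrt{|t|}+|x|,\qquad v=(t,x)\in\R^2,
\]
which satisfies the triangle inequality. The method of images writes the kernel of
the $\gamma$-weighted walk as a geometric series of free kernels. It therefore
inherits from the free walk a local limit theorem, a H\"older bound, and the bound
$C|v-w|^{-1}$. Up to a small factor, the function $e^{\Lambda t}|v|^{-2}$ is
reproduced by convolution with $|v|^{-2}$. This fact dominates the chaos series
and bounds the moments, which settles the case $X\equiv\gamma$.

For random $X$ we expand around the polymer with deterministic boundary, keeping
the bulk disorder in place. Given $\omega$, the error $u_n^X-u_n$ is then a
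martingale in $X$. Its increments are multiples of time shifts of $u_n$, a field
that we already control. The supremum over polynomially many sites costs only a
factor $\log n$, so the variance of $X$ is all that is needed.

Throughout, $n$ is large and $H_\tau=[0,\tau]\times[0,\infty)$. Constants $C$ do
not depend on $n$ or on the points of $H_\tau$ under consideration.

\section{Martingales and discrete chaos}\label{sec:chaos}

\begin{lem}\label{lem:mart}
Let $(d_i)$ be a finite sequence of martingale differences.
\begin{enumerate}
\item[(a)] If the $d_i$ are real and $p\ge2$, then
$\|\sum_id_i\|_p^2\le(p-1)\sum_i\|d_i\|_p^2$.
\item[(b)] If the $d_i$ take values in $\R^N$, then
$\E|\sum_id_i|_\infty^2\le e^2(1+\log N)\sum_i\E|d_i|_\infty^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f,g\in L^p(\nu)$ for some measure $\nu$, and put $\phi(s)=\|f+sg\|_p^2$. If
$\phi$ vanishes somewhere, it is a quadratic with $\phi''=2\|g\|_p^2$. Otherwise
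differentiate twice, drop the nonpositive term and apply H\"older's inequality:
\[
\phi''(s)\le2(p-1)\|f+sg\|_p^{2-p}\int|f+sg|^{p-2}g^2\,d\nu\le2(p-1)\|g\|_p^2.
\]
In both cases
\[
\|f+g\|_p^2\le\|f\|_p^2+2\|f\|_p^{2-p}\int|f|^{p-2}fg\,d\nu+(p-1)\|g\|_p^2,
\]
where the middle term is $0$ if $f=0$. Take $f=\sum_{j<i}d_j$ and $g=d_i$. For
(a), let $\nu=\Pro$, so that the middle term vanishes. For (b), let $\nu$ be
counting measure, so that the middle term has mean zero. Then choose $p=2+\log N$,
for which $|\cdot|_\infty\le|\cdot|_p\le e|\cdot|_\infty$.
\end{proof}

For a site $c=(i,x)$ put
\[
\eta_c=e^{\beta n^{-1/4}\omega(c)-\lambda(\beta n^{-1/4})}-1,\qquad
\sigma_n^2=\E\eta_c^2,\qquad \xi_c=\eta_c/\sigma_n .
\]
The $\xi_c$ are i.i.d.\ with mean zero and variance one.

\begin{lem}\label{lem:noise}
Let $p\ge2$ and $\E|\omega|^p<\infty$. Then $n^{1/4}\sigma_n\to\beta$, and
$\xi_c\to\omega(c)$ in $L^p$.
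\end{lem}

\begin{proof}
For $0<s\le\beta_0/2p$ we have
$|e^{s\omega}-1|/s\le|\omega|e^{\beta_0\omega_+/2p}\in L^p$. Hence
$(e^{s\omega}-1)/s\to\omega$ in $L^p$ as $s\downarrow0$. Taking expectations gives
$e^{\lambda(s)}=1+o(s)$. Thus $n^{1/4}\eta_c\to\beta\omega(c)$ in $L^p$.
\end{proof}

We identify a site $c$ with its \emph{cell}, the set of points of $H$ attached to
it. The cells partition $H$. The area $A_c$ equals $3n^{-3/2}$ if the space
coordinate of $c$ is $1$, and $2n^{-3/2}$ otherwise. Let $e_c=A_c^{-1/2}\one_c$,
and write $c\prec c'$ if $c$ has the strictly smaller time coordinate. The
discrete counterpart of $I$ is
\[
I_n(\psi)=\sum_{k\ge0}\ \sum_{c_1\prec\dots\prec c_k}
\langle\psi_k,e_{c_1}\otimes\dots\otimes e_{c_k}\rangle\,\xi_{c_1}\cdots\xi_{c_k},
\qquad\psi\in\cF.
\]

\begin{lem}\label{lem:chaos}
If $\psi_n\to\psi$ in $\cF$, then $I_n(\psi_n)\to I(\psi)$ in distribution.
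\end{lem}

\begin{proof}
The tensors $e_{c_1}\otimes\dots\otimes e_{c_k}$ are orthonormal, and so are the
monomials $\xi_{c_1}\cdots\xi_{c_k}$. By Bessel's inequality $I_n$ is a
contraction. We may therefore assume that $\psi_n=\psi$ lies in a given dense
subspace. We take the span of the constants and of the indicators of boxes
$B_1\times\dots\times B_k\subset\Delta_k$, where the $B_j$ are compact rectangles.
Put $\xi_n(f)=\sum_c\langle f,e_c\rangle\xi_c$. On such an indicator $I$ equals
$\prod_j\xi(\one_{B_j})$, and $I_n$ equals $\prod_j\xi_n(\one_{B_j})$ for large $n$.

By the Cram\'er--Wold device and the continuous mapping theorem, it remains to
show that $\xi_n(f)\to\xi(f)$ in distribution when $f$ is a linear combination of
indicators of rectangles. For such $f$ we have $\max_c|\langle f,e_c\rangle|\to0$
and $\sum_c\langle f,e_c\rangle^2\to\|f\|_{L^2(H)}^2$. By Lemma~\ref{lem:noise},
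replacing each $\xi_c$ by $\omega(c)$ changes $\xi_n(f)$ by $o(1)$ in $L^2$.
Lindeberg's theorem now applies.
\end{proof}

\section{Estimates on the discrete Robin kernel}\label{sec:kernel}

Let $T_m(\ell)$ be the probability that simple random walk on $\Z$ moves by $\ell$
in $m$ steps. With $a=2\gamma-1=1-2\mu/\sqrt n$, define
\begin{align}
p_\gamma(m,x,y)&=\mathbf E^x\big[\gamma^{\#\{0\le i<m:\,S_i=0\}}\one\{S_m=y\}\big],
\nonumber\\
G_m(x,y)&=T_m(y-x)+aT_m(y+x)-(1-a^2)\sum_{j\ge1}a^{j-1}T_m(y+x+2j).\label{eq:G}
\end{align}
The series has finitely many nonzero terms.

\begin{lem}\label{lem:image}
For all $m,x,y\in\N_0$ we have $h(y)\,p_\gamma(m,x,y)=G_m(x,y)$.
\end{lem}

For $w$ in the cell $(i,x)$ and $v$ in the cell $(m,y)$, set
$\rho_n(w,v)=\frac{\sqrt n}2G_{m-i}(x,y)$ if $i<m$, and $\rho_n(w,v)=0$ otherwise.

\begin{lem}\label{lem:kernel}
Let $0<\theta<1/2$. For $v,v',w\in H_\tau$ we have $\rho_n(w,v)\to\rho(w,v)$ and
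\begin{align}
0\le\rho_n(w,v)&\le C|v-w|^{-1},\label{eq:k1}\\
|\rho_n(w,v)-\rho_n(w,v')|&\le C\big(|v-v'|+n^{-1/2}\big)^\theta
\big(|v-w|^{-1-\theta}+|v'-w|^{-1-\theta}\big).\label{eq:k2}
\end{align}
\end{lem}

\section{Proof of the main theorem}\label{sec:proof}

We use the telescoping identity
\begin{equation}\label{eq:tele}
\prod_{i<m}(1+\alpha_i)=1+\sum_{i<m}\alpha_i\prod_{j<i}(1+\alpha_j)
\end{equation}
twice, once for each environment. With $\alpha_i=\eta_{(i,S_i)}$ and the Markov
property at time $i$, it gives
\[
\sZ(m,y)=p_\gamma(m,0,y)+\sum_{i<m}\sum_x\sZ(i,x)\,\eta_{(i,x)}\,p_\gamma(m-i,x,y).
\]
Multiplying by $\frac{\sqrt n}2h(y)$ and using Lemma~\ref{lem:image}, we obtain
the mild equation
\begin{equation}\label{eq:mild}
u_n(v)=r_n(v)+\sum_c\rho_n(c,v)\,u_n(c)\,b_n(c)\,A_c^{1/2}\xi_c .
\end{equation}
Here $r_n(v)=\frac{\sqrt n}2G_m(0,y)$. It equals $\rho_n(0,v)$ except on the cell
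of the origin, where it equals $\gamma\sqrt n$. In particular
$r_n(v)\le C|v|^{-1}$. The step function $b_n$ equals
$2\sigma_n/(h(x)\sqrt{nA_c})$ on the cell $c=(i,x)$, which is
$\sqrt2n^{1/4}\sigma_n$ if $x\ge2$. By Lemma~\ref{lem:noise}, $b_n\le C$ and
$b_n\to\sqrt2\beta$ off the wall.

\begin{lem}\label{lem:conv}
For $\Lambda>0$ let $\Phi(t,x)=e^{\Lambda t}|(t,x)|^{-2}$. Then, for
$v=(t,x)\in H$,
\[
\int_{H_t}|v-w|^{-2}\,\Phi(w)\,dw\le8\sqrt{\pi/\Lambda}\;\Phi(v).
\]
\end{lem}

\begin{proof}
Since $|v|^2\le2|w|^2+2|v-w|^2$, we have
\[
|v-w|^{-2}|w|^{-2}\le2|v|^{-2}\big(|v-w|^{-2}+|w|^{-2}\big).
\]
Also $\int_\R(\sqrt s+|x|)^{-2}dx=2s^{-1/2}$. So the integral is at most
\[
4|v|^{-2}\int_0^te^{\Lambda s}\big((t-s)^{-1/2}+s^{-1/2}\big)ds
\le8|v|^{-2}\int_0^te^{\Lambda s}(t-s)^{-1/2}ds
\le8\sqrt{\pi/\Lambda}\;\Phi(v).
\]
The first inequality in this line follows by pairing $s$ with $t-s$.
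\end{proof}

\begin{lem}\label{lem:mom}
Let $p\ge2$, $\E|\omega|^p<\infty$ and $0<\theta<1/2$. For $v,v'\in H_\tau$,
\begin{align}
\|u_n(v)\|_p&\le C|v|^{-1},\label{eq:m1}\\
\|u_n(v)-u_n(v')\|_p&\le C\big(|v-v'|+n^{-1/2}\big)^\theta|v|^{-1}
\qquad\text{if }\ \delta\le|v|\le|v'|.\label{eq:m2}
\end{align}
\end{lem}

\begin{proof}
Only finitely many cells meeting $H_\tau$ have $u_n(c)\not\equiv0$. List them in
order of time. Then $u_n(c)$ depends only on the $\xi_{c'}$ listed before $c$. By
Lemmas~\ref{lem:mart}(a) and~\ref{lem:noise}, every deterministic $f$ that is
constant on cells and supported in $H_\tau$ satisfies
\begin{equation}\label{eq:burk}
\Big\|\sum_cf(c)\,u_n(c)\,b_n(c)A_c^{1/2}\xi_c\Big\|_p^2
\le C\int_{H_\tau}f(w)^2\,\|u_n(w)\|_p^2\,dw.
\end{equation}
The number $M=\sup_{v\in H_\tau\setminus\{0\}}\|u_n(v)\|_p^2/\Phi(v)$ is finite.
Apply \eqref{eq:burk} to \eqref{eq:mild}, and use \eqref{eq:k1} and
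Lemma~\ref{lem:conv}. This gives $M\le C+C\Lambda^{-1/2}M$, with $C$ independent
of $\Lambda$. A large $\Lambda$ yields \eqref{eq:m1}.

Next take $f=\rho_n(\cdot,v)-\rho_n(\cdot,v')$ in \eqref{eq:burk}. By
\eqref{eq:mild}, \eqref{eq:k2} and \eqref{eq:m1},
\begin{gather*}
\|u_n(v)-u_n(v')\|_p^2\le C\big(|v-v'|+n^{-1/2}\big)^{2\theta}\big(J(v)+J(v')\big),\\
\text{where}\quad J(v)=|v|^{-2-2\theta}+\int_{H_\tau}|v-w|^{-2-2\theta}|w|^{-2}dw.
\end{gather*}
For each $w$, either $|w|\ge|v|/2$ or $|v-w|\ge|v|/2$. Moreover $|w|^{-q}$ is
integrable on $[-\tau,\tau]\times\R$ for $1<q<3$. Hence
$J(v)\le C(|v|^{-2}+|v|^{-2-2\theta})$, and \eqref{eq:m2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: finite-dimensional distributions of $u_n$.}
Fix $v=(t,x)$ with $t>0$. Iterating \eqref{eq:mild} gives, after finitely many
steps, $u_n(v)=I_n(\psi^v_n)$ with
\[
\psi^v_{n,k}(w_1,\dots,w_k)=r_n(w_1)\prod_{j=1}^kb_n(w_j)\,\rho_n(w_j,w_{j+1}),
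\qquad w_{k+1}=v.
\]
By Lemma~\ref{lem:kernel}, $\psi^v_{n,k}$ converges almost everywhere to the
kernel $\psi^v_k$ of \eqref{eq:chaos}. By \eqref{eq:k1},
\[
|\psi^v_{n,k}|^2\le C^{k+1}\,\one\{w_k\in H_t\}\prod_{j=0}^k|w_{j+1}-w_j|^{-2},
\qquad w_0=0 .
\]
Bound $|w_1|^{-2}$ by $\Phi(w_1)$ and integrate out $w_1,\dots,w_k$ in turn with
Lemma~\ref{lem:conv}. The integral of the right side over $\Delta_k$ is then at
most $C^{k+1}(8\sqrt{\pi/\Lambda})^k\Phi(v)$, which is summable in $k$ for large
$\Lambda$. By dominated convergence, $\psi_n^v\to\psi^v$ in $\cF$. Applying
Lemma~\ref{lem:chaos} to linear combinations over several points $v$ proves (i)
for $u_n$.

\medskip
\emph{Step 2: the boundary disorder at a point.}
Let $\zeta_i=X_i/\gamma-1$, and let $\sZ_i$ be the partition function $\sZ$ built
from the shifted environment $\omega(i+\cdot,\cdot)$. Use \eqref{eq:tele} with
$\alpha_i=\zeta_i\one\{S_i=0\}$, and the Markov property at time $i$:
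\begin{equation}\label{eq:key}
\sZ^X(m,y)-\sZ(m,y)=\sum_{i<m,\ i\text{ even}}\zeta_i\;\sZ^X(i,0)\;\sZ_i(m-i,y).
\end{equation}
The three factors of each summand are independent. Indeed, $\sZ^X(i,0)$ depends on
the environments before time $i$, and $\sZ_i$ depends on $\omega$ from time $i$
on. The summands are martingale differences for the filtration
$\sigma(\omega,X_0,\dots,X_i)$.

Suppose that $p\ge2$, $\E|\omega|^p<\infty$ and $\|\zeta\|_p^2\log n\to0$. By
\eqref{eq:m1} there is a $C_0\ge1$ with $\|\sZ(m,y)\|_p^2\le C_0/(m+1)$ for all
$m\le\tau n$ and all $y$. We claim that for large $n$,
\begin{equation}\label{eq:ind}
\|\sZ^X(m,y)\|_p^2\le\frac{4C_0}{m+1}\qquad\text{for all }m\le\tau n,\ y\in\N_0.
\end{equation}
If this holds at all times before $m$, then \eqref{eq:key} and
Lemma~\ref{lem:mart}(a) give
\[
\|\sZ^X(m,y)-\sZ(m,y)\|_p^2
\le\sum_{i<m}\frac{4(p-1)C_0^2\,\|\zeta\|_p^2}{(i+1)(m-i+1)}
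\le\frac{C\|\zeta\|_p^2\log n}{m+1}.
\]
For large $n$ the right side is at most $C_0/(m+1)$, so \eqref{eq:ind} follows by
induction on $m$. After rescaling, the last display reads
\begin{equation}\label{eq:point}
\|u_n^X(v)-u_n(v)\|_p^2\le C\,t^{-1}\|\zeta\|_p^2\log n,\qquad v=(t,x)\in H_\tau.
\end{equation}
By \eqref{eq:H} we have $\|\zeta\|_2^2\le\|\zeta\|_3^2\le Cn^{-2\epsilon/3}$. So
the case $p=2$ of \eqref{eq:point}, together with Step~1, proves (i).

\medskip
\emph{Step 3: tightness of $u_n$.}
Let $p>6$ be as in (ii), and fix $\theta\in(3/p,1/2)$. We use Kolmogorov's
criterion in the following form \cite[Theorem~1.4.1]{Kun}. Suppose that a
continuous field $f$ on a rectangle $Q\subset\R^2$ satisfies $\|f(v)\|_p\le A$ and
$\|f(v)-f(v')\|_p\le A|v-v'|^\theta$, where $\theta p>3$. Then
$\E\|f\|_{C^\alpha(Q)}^p\le CA^p$. Here the H\"older norm is taken in the
parabolic distance, and $\alpha,C>0$ depend only on $p$, $\theta$ and the side
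lengths of $Q$.

Let $R$ be either of the strips in (ii) and (iii). Let $R'=J\times[x_0,\infty)$ be
the same strip with $\delta/2$ in place of $\delta$, and put
$Q_k=J\times[x_0+k,x_0+k+2]$ for $k\ge0$. Let $\tilde u_n$ be the bilinear
interpolation of $u_n$ from the grid $n^{-1}\N_0\times n^{-1/2}\N_0$. Distinct
grid points are at distance at least $n^{-1/2}$, so for them the term $n^{-1/2}$
in \eqref{eq:m2} can be dropped. Interpolation preserves the resulting bounds up
to a constant. Thus Lemma~\ref{lem:mom}, used with $\tau+1$ and a smaller
$\delta$, shows that $\tilde u_n$ satisfies the criterion on $Q_k$ with
$A=C/(1+k)$. It follows that
\[
\E Y_n\le C,\qquad\text{where}\quad
Y_n=\sum_{k\ge0}(1+k)\,\|\tilde u_n\|_{C^\alpha(Q_k)}^p .
\]
By the Arzel\`a--Ascoli theorem, $(\tilde u_n)$ is tight in the space $C_0(R)$ of
continuous functions vanishing at infinity.

For $v\in R$ we have $u_n(v)=\tilde u_n(v^-)$, where $v^-\in R'$ is obtained by
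rounding both coordinates down to the grid. Since $|v-v^-|\le2n^{-1/2}$,
\begin{equation}\label{eq:sup}
\E\sup_R|u_n|^p\le C,\qquad \E\sup_R|u_n-\tilde u_n|^p\le Cn^{-\alpha p/2}.
\end{equation}
Step~1 identifies the limit at points with $t>0$. At points of $R$ with $t=0$,
both $u_n$ and $z$ vanish. Hence $z$ has a version in $C_0(R)$, and $u_n$
converges to $z$ in the supremum norm on $R$.

\medskip
\emph{Step 4: the boundary disorder in the supremum norm.}
It remains to show that $\sup_R|u_n^X-u_n|\to0$ in probability. Both fields vanish
at sites with $y>m$, so the supremum is a maximum over $N\le(\tau n+1)^2$ sites.

For (ii), let $R=[0,\tau]\times[\delta,\infty)$. Multiply \eqref{eq:key} by
$\frac{\sqrt n}2h(y)$ and regard the summands as martingale differences $d_i$ in
$\R^N$. A backward shift by an even time $i<m$ takes a cell $(m,y)$ that meets $R$
to another cell that meets $R$. Therefore $|d_i|_\infty$ is at most
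$|\zeta_i|\,\sZ^X(i,0)$ times an independent copy of $\sup_R|u_n|$. By
Lemma~\ref{lem:mart}(b), \eqref{eq:ind} with $p=2$, and \eqref{eq:sup},
\[
\E\sup_R|u_n^X-u_n|^2\le C\log n\sum_{i\le\tau n}\frac{\|\zeta\|_2^2}{i+1}
\le Cn^{-2\epsilon/3}\log^2n\longrightarrow0 .
\]

For (iii), let $R=[\delta,\tau]\times[0,\infty)$. Now
$\|\zeta\|_p^p\le Cn^{-2-\epsilon}$, so \eqref{eq:point} holds for this $p$.
Summing over the $N$ sites gives
\[
\E\sup_R|u_n^X-u_n|^p\le Cn^{-\epsilon}(\log n)^{p/2}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Counterexamples to the uncorrected statement}\label{sec:examples}

This section justifies Remark~\ref{rk:compare}. It is not used in the proof of the
theorem.

\begin{prop}\label{prop:ex}
In each of the following cases \eqref{eq:H} holds, but $u_n^X$ does not converge
to $z$ in the supremum norm on any neighborhood of $v_0$ in $H$.
\begin{enumerate}
\item[(a)] $v_0=(1,0)$, $\omega$ is a uniform sign, and $X$ takes the values
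$0,\gamma,2\gamma$ with probabilities $n^{-1/2}$, $1-2n^{-1/2}$, $n^{-1/2}$.
\item[(b)] $v_0=(1,1)$, $X\equiv\gamma$, and $\omega$ has mean zero and variance
one, is bounded above, and satisfies $\Pro(\omega<-s)\ge s^{-q}$ for large $s$,
where $2<q<6$.
\end{enumerate}
\end{prop}

\begin{proof}
The conditions \eqref{eq:H} are immediate. In both cases $\omega$ is bounded above
and $\lambda\ge0$, so $1+\eta_c\le1+o(1)$ uniformly in $c$. Fix a neighborhood $V$
of $v_0$. The events below have probability tending to one.

In case (a), some site $(m,0)$ well inside $V$ has $X_m=0$. Then
\[
\sZ^X(m+1,1)=\tfrac12(1+\eta_{(m,2)})\,\sZ^X(m,2).
\]
In case (b), choose $\kappa>0$ with $q(\frac14+\kappa)<\frac32$. There are of
order $n^{3/2}$ sites well inside $V$, so one of them, say $(m,y)$, has
$\omega(m,y)<-n^{1/4+\kappa}$. There $1+\eta_{(m,y)}\le e^{-\beta n^\kappa}$, and
\[
\sZ(m+1,y+1)=\tfrac12(1+\eta_{(m,y)})\,\sZ(m,y)
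+\tfrac12(1+\eta_{(m,y+2)})\,\sZ(m,y+2).
\]

In both cases $\inf_Vu_n^X\le\frac23\sup_Vu_n^X$. This condition is closed in the
supremum norm. If convergence held, $z$ would satisfy it almost surely for every
small $V$. Continuity would then give $z(v_0)\le0$ almost surely. But
$\E z(v_0)=\rho(0,v_0)$, which is positive by \eqref{eq:rho1}.
\end{proof}

\appendix
\section{Proofs for Section~\ref{sec:kernel}}

\begin{proof}[Proof of Lemma~\ref{lem:image}]
Conditioning on the first step shows that $p_\gamma$ is determined by
$p_\gamma(0,x,y)=\one\{x=y\}$ and
\[
p_\gamma(m+1,x,y)=
\begin{cases}
\frac12p_\gamma(m,x-1,y)+\frac12p_\gamma(m,x+1,y),&x\ge1,\\[2pt]
\gamma\,p_\gamma(m,1,y),&x=0.
\end{cases}
\]
For $x,y\ge0$ we have $G_0(x,y)=\one\{x=y\}+a\one\{x=y=0\}=h(y)\one\{x=y\}$.
Formula \eqref{eq:G} makes sense for all $x\in\Z$. It satisfies the first
recursion for all such $x$, because each of its terms does. Separating the term
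$j=1$ at $x=-1$ gives
\[
G_m(-1,y)=aT_m(y-1)+a^2T_m(y+1)-(1-a^2)\sum_{j\ge1}a^{j}T_m(y+1+2j)=aG_m(1,y).
\]
Hence $G_{m+1}(0,y)=\frac{1+a}2G_m(1,y)=\gamma G_m(1,y)$, which is the second
recursion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
In this proof we set $T_m=G_m=0$ for $m\le0$.

\emph{The free kernel.} Let $\ell\equiv m$ and $\ell'\equiv m'\pmod2$, and put
$d=\sqrt{|m-m'|}+|\ell-\ell'|$. For $1\le m\le m'$ we have the classical bounds
\begin{equation}\label{eq:free}
T_m(\ell)\le Cm^{-1/2}e^{-\ell^2/4m},\qquad |T_m(\ell)-T_{m'}(\ell')|\le Cd/m .
\end{equation}
We recall why. Start from
\[
T_m(\ell)=\frac1\pi\int_{-\pi/2}^{\pi/2}(\cos\phi)^m e^{\mathrm i\ell\phi}\,d\phi .
\]
On this interval $0\le\cos\phi\le e^{-\phi^2/2}$ and
$1-(\cos\phi)^k\le\sqrt k\,|\phi|$. The integrands for $(m,\ell)$ and $(m',\ell')$
therefore differ by at most $d\,|\phi|e^{-m\phi^2/2}$, which gives the second
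bound. The integral also gives $T_m\le Cm^{-1/2}$. The Gaussian factor then
follows from
\[
\frac{T_m(\ell+2)}{T_m(\ell)}=\frac{m-\ell}{m+\ell+2}\le e^{-2(\ell+1)/(m+1)},
\qquad 0\le\ell\le m.
\]

Let $K^\theta_m(\ell)=m^{-(1+\theta)/2}e^{-\ell^2/8m}$ for $m\ge1$, and
$K^\theta_m=0$ for $m\le0$. Then, for all integers $m,m'$,
\begin{equation}\label{eq:free2}
T_m(\ell)\le CK^0_m(\ell),\qquad
|T_m(\ell)-T_{m'}(\ell')|\le Cd^\theta\big(K^\theta_m(\ell)+K^\theta_{m'}(\ell')\big).
\end{equation}
To see the second inequality, assume that $m\le m'$ and $m'\ge1$. If $m\le m'/2$,
then $d^2\ge m'/2$, and it suffices to bound the two terms separately by
\eqref{eq:free}. Otherwise $m$ and $m'$ are comparable. In that case bound the
difference by $(Cd/m)^\theta(T_m(\ell)+T_{m'}(\ell'))^{1-\theta}$ and use
\eqref{eq:free} again.

\emph{The Robin kernel.} For $x,y,j\ge0$ we have $(y+x+2j)^2\ge(y-x)^2+4j^2$.
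Thus, for $m\le\tau n$,
\[
K^\theta_m(y+x+2j)\le e^{-j^2/2\tau n}K^\theta_m(y-x).
\]
Moreover,
\[
|1-a^2|\sum_{j\ge1}|a|^{j-1}e^{-j^2/2\tau n}
\le\frac C{\sqrt n}\sum_{j\ge1}e^{2|\mu|j/\sqrt n-j^2/2\tau n}\le C .
\]
Apply \eqref{eq:free2} to each term of \eqref{eq:G}. For $m,m'\le\tau n$ and
$d=\sqrt{|m-m'|}+|y-y'|$, with matching parities, we obtain
\begin{gather*}
G_m(x,y)\le CK^0_m(y-x),\\
|G_m(x,y)-G_{m'}(x,y')|\le Cd^\theta\big(K^\theta_m(y-x)+K^\theta_{m'}(y'-x)\big).
\end{gather*}
Also $G_m\ge0$ by Lemma~\ref{lem:image}, and
$K^\theta_m(\ell)\le C(\sqrt m+|\ell|)^{-1-\theta}$ for $m\ge1$, including when
$\theta=0$.

Every point of the cell $(m,y)$ lies within parabolic distance $3n^{-1/2}$ of
$(m/n,y/\sqrt n)$. So if $w$, $v$, $v'$ lie in the cells $(i,x)$, $(m,y)$,
$(m',y')$, then $n^{-1/2}d\le|v-v'|+6n^{-1/2}$. If $i<m$, then also
$|v-w|\le7n^{-1/2}(\sqrt{m-i}+|y-x|)$, and likewise for $v'$. Multiplying the
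bounds on $G$ by $\sqrt n/2$ now gives \eqref{eq:k1} and \eqref{eq:k2}.

\emph{The limit.} If $w$ is not earlier than $v$, then $\rho_n(w,v)=\rho(w,v)=0$.
Otherwise we use the de Moivre--Laplace theorem: if $m/n\to t>0$,
$\ell/\sqrt n\to r$ and $\ell\equiv m\pmod 2$, then
$\frac{\sqrt n}2T_m(\ell)\to g_t(r)$. This handles the first two terms of
\eqref{eq:G}. With $j(s)=\lceil s\sqrt n/2\rceil$, the third term multiplied by
$\sqrt n/2$ equals
\[
-\mu(1+a)\int_0^\infty a^{j(s)-1}\,\frac{\sqrt n}2\,T_m\big(y+x+2j(s)\big)\,ds .
\]
Here $a^{j(s)-1}\to e^{-\mu s}$, and by \eqref{eq:free} the integrand is at most
$Ct^{-1/2}e^{|\mu|s-s^2/4\tau}$. Dominated convergence gives \eqref{eq:rho2}.
\end{proof}

\end{document}
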